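# Kashiwara–Vergne and double shuffle beyond depth three, and the inclusion $\mathfrak{grt}_{ell}\subset\mathfrak{ds}_{ell}$

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

We use the notation of Furusho, Komiyama, Raphael and Schneps [FKRS]. Thus $\mathfrak{ls}\subset\mathfrak{lkrv}$ are the linearised double shuffle and Kashiwara–Vergne Lie algebras, and $\mathfrak{ds}_{ell}\subset\mathfrak{krv}_{ell}$ are their elliptic versions. A subscript $n$ denotes weight and a superscript $r$ denotes depth.

**Known results.**

- [FKRS] prove $\mathfrak{ls}^r_n=\mathfrak{lkrv}^r_n$ for $r\le3$ and expect equality in general. They could not prove any further case, not even the vanishing of $\mathfrak{lkrv}^r_n$ for $n\not\equiv r \pmod 2$.
- Naef and Willwacher [NW] checked the equality by computer in finitely many bidegrees. These include all $n\le29$, and their tables reach weights 127, 85 and 60 in depths 4, 5 and 6. Naef and Qin [NQ] computed $\mathfrak{krv}_{ell}$ in the lowest depths.
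- For Enriquez's elliptic Grothendieck–Teichmüller Lie algebra $\mathfrak{grt}_{ell}$ [E], the papers [S] and [FKRS] show that a certain subalgebra $\widetilde{\mathfrak{grt}}_{ell}$ lies in $\mathfrak{ds}_{ell}$. The inclusion of the whole of $\mathfrak{grt}_{ell}$ is left open in [FKRS].

The recent proof of the Deligne–Drinfeld conjecture [O, W] determines $\mathfrak{grt}$, but gives no upper bound for the larger Lie algebras considered here. For the non-linearised comparison problem, which is also open, see [KM].

**Theorem A.**

1. For every weight $n$ we have $\mathfrak{ls}^4_n=\mathfrak{lkrv}^4_n$. In particular $\mathfrak{lkrv}^4_n=0$, and hence $gr^4_n\mathfrak{krv}=0$, for all odd $n$.
2. For $r=5,6$ and every $n\equiv r\pmod 2$ we have $\mathfrak{ls}^r_n=\mathfrak{lkrv}^r_n$.
3. We have $\mathfrak{ds}_{ell}=\mathfrak{krv}_{ell}$ in depth 4 for every weight, and in depth 5 for every odd weight.

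The weights $n\equiv r$ are the only ones in which $\mathfrak{ls}^r_n$ can be non-zero.

**Theorem B.** In all weights and depths, $\mathfrak{grt}_{ell}\subset\mathfrak{ds}_{ell}$.

Theorem B is the elliptic analogue of Furusho's theorem $\mathfrak{grt}\hookrightarrow\mathfrak{ds}$ [F]. It shows that the bottom row of the main diagram of [FKRS] can be replaced by $\mathfrak{grt}_{ell}\subset\mathfrak{ds}_{ell}\subset\mathfrak{krv}_{ell}$. (The hypothesis used there for the arrow $\mathfrak{krv}\to\mathfrak{krv}_{ell}$ is proved in [Ka].) Taniguchi [T] constructs higher genus Kashiwara–Vergne solutions from associators, which bears on the composite inclusion. Our claim is the stronger inclusion into $\mathfrak{ds}_{ell}$.

We do not prove $\mathfrak{ls}=\mathfrak{lkrv}$ in general. The first case left open is depth 5 in even weight. Within Theorem A, the cases $n\equiv r$, $r\le5$ are elementary; the substance lies in depth 4 with odd weight and in depth 6.

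## 2. Conventions

For $f=\sum c_a\,x^{a_0}yx^{a_1}\cdots yx^{a_r}$ put $G_f=\sum c_a\,v_0^{a_0}\cdots v_r^{a_r}$. If $f$ is a Lie polynomial of weight $n$ and depth $r\ge1$, then
$$G_f=M(v_1-v_0,\dots,v_r-v_{r-1}),$$
where $M=ma(f)$ is the alternal mould of [FKRS]. Moreover $swap(M)(v_1,\dots,v_r)=G_f(0,v_r,\dots,v_1)$. Put also
$$G_f^*=\frac{G_f}{(v_1-v_0)\cdots(v_r-v_{r-1})\,(v_r-v_0)} .$$

We write ш for the shuffle of lists of arguments, and extend functions linearly to sums of lists. Consider three conditions on a rational function $G(v_0,\dots,v_r)$.

- **(C)** $G$ is invariant under cyclic permutations.
- **(D)** $G(v_0,\ v_1\,ш\,v_2\cdots v_r)=0$.
- **(V)** $G(v_0,\ v_1\cdots v_k\,ш\,v_{k+1}\cdots v_r)=0$ for $0<k<r$.

Condition (C) is push-invariance. Given (C), condition (D) is circ-neutrality of the swap, and (V) is alternality of the swap. So for $r\geq 2$ the descriptions in [FKRS] read as follows.

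- $f\in\mathfrak{lkrv}$ if and only if $G_f$ satisfies (C) and (D).
- $f\in\mathfrak{ls}$ if and only if $G_f$ satisfies (C) and (V).
- For $\mathfrak{krv}_{ell}$ and $\mathfrak{ds}_{ell}$, replace $G_f$ by $G^*_f+\kappa$ for some constant $\kappa\in\mathbb Q$.

In depth 1 only (C) is imposed.

Alternality of $M$ gives two identities for both $G=G_f$ and $G=G_f^*$:
$$G(v_r,\dots,v_0)=\varepsilon(-1)^{r-1}G(v_0,\dots,v_r),\qquad \varepsilon=(-1)^{\deg G},\tag{1}$$
$$\sum_{j=1}^rG(a_1,\dots,a_j,\,a_j+e,\dots,a_r+e)=0\qquad(r\ge2).\tag{2}$$
Here $\varepsilon=(-1)^{n-r}$ for $G_f$, and $\varepsilon=(-1)^{n-1}$ for $G^*_f$.

We use two standard descriptions of multilinear Lie polynomials [R]. A multilinear polynomial $\sum g(w)\,w$ is Lie if and only if $g$ vanishes on all shuffles of two non-empty words. For a fixed letter $z$, this is also equivalent to
$$g(w\,z\,w')=(-1)^{|w|}\,g(z,\ \bar w\,ш\,w')\quad\text{for all }w,w',\tag{3}$$
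where $\bar w$ is the reversed word. Indeed, the brackets $[\cdots[[z,z_1],z_2],\cdots]$ form a basis of the multilinear Lie polynomials, and (3) is their expansion.

"Antisymmetric" always means antisymmetric in all the variables indicated.

## 3. Functions satisfying (C) and (D)

**Lemma 1.** Let $G$ satisfy (C), (D) and the identity (1) with some sign $\varepsilon$.

- (a) If $\varepsilon=1$ and $2\le r\le5$, then $G$ satisfies (V).
- (b) If $\varepsilon=-1$ and $r=4$, then $G$ is antisymmetric.
- (c) If $\varepsilon=1$ and $r=6$, there is an antisymmetric $\omega$ such that $G-\omega$ satisfies (C) and (V). If $G$ is a polynomial, so is $\omega$.

*Proof.* Let $\mathfrak l$ be the free Lie algebra on $z_0,\dots,z_r$ over $\mathbb Q(v_0,\dots,v_r)$, and let $\mathfrak l'=[\mathfrak l,\mathfrak l]$. Put
$$g_i=\sum G(v_i,v_{j_1},\dots,v_{j_r})\,z_{j_1}\cdots z_{j_r},$$
summed over the orderings of the indices other than $i$. Condition (C) gives $\sum_i[z_i,g_i]=0$. Condition (D) says that $g_i$ is killed by each derivation $\partial/\partial z_j$.

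These derivations commute with the symmetrisation isomorphism $U(\mathfrak l)\cong\mathrm{Sym}(\mathfrak l)$. Therefore
$$g_i=\sum_{1\le k\le r/2}g_i^{(k)},\qquad g_i^{(k)}\in\mathrm{Sym}^k(\mathfrak l').$$
The antipode acts on $\mathrm{Sym}^k$ by $(-1)^k$. By (1) and (C) it acts on $g_i$ by $-\varepsilon$. So only odd $k$ occur when $\varepsilon=1$, and only even $k$ occur when $\varepsilon=-1$. This proves (a).

Now let $r=2k$ with $k\in\{2,3\}$. Let $c(i;a_1,b_1,\dots,a_k,b_k)$ be the coefficient of $z_{a_1}z_{b_1}\otimes\cdots\otimes z_{a_k}z_{b_k}$ in the iterated coproduct of $g_i$. This coproduct lies in $U(\mathfrak l')^{\otimes k}$. Hence it has no tensor factor of degree one, and $c$ is antisymmetric in each pair $a_j,b_j$. The function $c$ vanishes if and only if all $g_i^{(k)}$ vanish.

Apply the iterated coproduct to $\sum[z_i,g_i]=0$. Take the component whose factors contain the index sets $\{i,a_1,b_1\},\{a_2,b_2\},\dots,\{a_k,b_k\}$. Since $g_j$ contributes no factor of degree one, we obtain
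$$\sum_{\text{cyclic in }i,a_1,b_1}c(i;a_1,b_1,\dots)\,[z_i,[z_{a_1},z_{b_1}]]=0 .$$
The Jacobi identity is the only relation between these three brackets. So $c$ is antisymmetric in $i,a_1,b_1$. The same holds for every pair, so $c$ is antisymmetric in all its indices.

Put $\omega=c(0;1,\dots,r)/k!$. It is a linear combination of permutations of $G$, and it is antisymmetric in $v_0,\dots,v_r$. An antisymmetric function of $2k+1$ variables satisfies (C), (D), and (1) with $\varepsilon=(-1)^{k-1}$.

The signed number of shuffles of $k$ words of length two is $k!$. So $\omega$ and $G$ have the same function $c$, and $G-\omega$ has no component in $\mathrm{Sym}^k$. This proves (b) and (c). ∎

## 4. Depths four and five

**Lemma 2.** Let $h(z,\cdot,\cdot,\cdot)$ be a rational function over a field of characteristic zero, antisymmetric in all four variables. Suppose that for all $z,a,b,e$, with $a'=a+e$ and $b'=b+e$,
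$$h(z,a,a',b')+h(z,a,b,b')+h(z,b,b',a')+h(z,b,a,a')=0.\tag{4}$$
Then $h=0$.

*Proof.* Consider the parallelogram $(p_1,p_2,p_3,p_4)=(a,b,b',a')$, and put $h_i=h(z,p_{i-1},p_i,p_{i+1})$ with indices modulo 4. Equation (4) says $h_2+h_3=h_4+h_1$. Starting the parallelogram at its next vertex gives $h_3+h_4=h_1+h_2$. Hence $h_1=h_3$.

This means that $h(z,b,c,d)$ changes sign under $d\mapsto b+c-d$. By antisymmetry it also changes sign under $d\mapsto z+c-d$. So it is invariant under $d\mapsto d+z-b$. A periodic rational function is constant, so $h$ does not depend on $d$. Being antisymmetric, it is zero. ∎

*Proof of Theorem A for $r=4,5$.* Let $G=G_f$ with $f\in\mathfrak{lkrv}^r_n$, or let $G=G_f^*+\kappa$ with $f\in(\mathfrak{krv}_{ell})^r_n$.

In the elliptic case $\kappa=0$ unless $\deg G_f^*=0$. Also $\kappa=0$ if $\deg G_f^*=0$ and $r$ is even. Indeed, the sum (D) for $G_f^*$ is the constant $-r\kappa$, and by (1) and (C) it changes sign when $v_2,\dots,v_r$ are reversed. So in all cases $G$ satisfies (C), (D) and (1).

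If $\varepsilon=1$, Lemma 1(a) gives (V).

If $\varepsilon=-1$ and $r=4$, then $G$ is antisymmetric by Lemma 1(b). Add the relations (2) for the lists $(w,z,a,b)$ and $(w,z,b,a)$. The terms with $j=1,2$ cancel. What remains is (4) for $h=G(w,\cdot,\cdot,\cdot,\cdot)$. So $G=0$ by Lemma 2. ∎

## 5. A path algebra

The following computation is used both for Theorem B and for depth six.

Let $\mathcal P$ be the path algebra over $\mathbb Q(v_0,\dots,v_r)$ of the quiver with vertices $0,\dots,r$ and two arrows $p_{ij},q_{ij}$ for each $i<j$. Put $P=\sum p_{ij}$ and $Q=\sum q_{ij}$. Write $L$ for left multiplication.

Define derivations $\mathsf x_1,\mathsf x_2,\theta$ of $\mathcal P$, vanishing on the trivial paths, by
$$\mathsf x_1p_{ij}=(v_i-v_j)p_{ij},\qquad \mathsf x_2q_{ij}=(v_i-v_j)q_{ij},\qquad \mathsf x_1q_{ij}=\mathsf x_2p_{ij}=0,$$
$$\theta p_{ik}=-\theta q_{ik}=\sum_{i<j<k}(p_{ij}q_{jk}-q_{ij}p_{jk}).$$
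Then $\theta P=[P,Q]=-\theta Q$. Put $\mathsf x_3=-\mathsf x_1-\mathsf x_2$.

Let $\mathsf x$ be a diagonalisable operator with eigenprojections $\pi_\mu$. For a function $G$ and an operator $T$ put
$$G\{\mathsf x,T\}=\sum G(\mu_0,\dots,\mu_r)\ \pi_{\mu_0}T\pi_{\mu_1}\cdots T\pi_{\mu_r}.$$
Thus $f(\mathsf x,T)=G_f\{\mathsf x,T\}$. If $\pi_\mu T\pi_\mu=0$ for all $\mu$, we omit the terms with $\mu_{k-1}=\mu_k$ and allow $G$ to have poles there.

For $0\le m<r$ define the path and the function
$$\gamma_m=q_{01}\cdots q_{m-1,m}\;p_{m,m+1}\cdots p_{r-1,r},$$
$$K_mG=(-1)^m\,G(v_m,\ v_{m-1}\cdots v_0\,ш\,v_{m+1}\cdots v_{r-1},\ v_r).$$

**Lemma 3.** If $G$ is translation invariant, the coefficient of $\gamma_m$ in $G\{\mathsf x_1,\theta+L_P\}(1)$ is $K_mG$.

*Proof.* We trace $\gamma_m$ backwards through the $r$ applications of $\theta+L_P$. For a path of shape $q\cdots q\,p\cdots p$ ending at $r$, call the first vertex $j$ of the $p$-part the *junction*. The $\mathsf x_1$-eigenvalue of the path is $v_j-v_r$. There are three cases.

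- A path containing both letters arises only through $\theta$. The pair $q_{ij}p_{jk}$ comes either from $p_{ik}$ with coefficient $-1$, or from $q_{ik}$ with coefficient $1$.
- A path $p\cdots p$ arises only through $L_P$, from the path with its first arrow deleted.
- A non-trivial path $q\cdots q$ does not arise at all.

So each backward step deletes the junction and moves it to a neighbouring vertex, with sign $-1$ for a move to the left. The process must end at the trivial path at $r$. The successive junctions are therefore $m$, then an arbitrary shuffle of $(m-1,\dots,0)$ with $(m+1,\dots,r-1)$, and finally $r$. There are exactly $m$ moves to the left. ∎

## 6. Proof of Theorem B

We recall what we need from [E]. The Lie algebra $\mathfrak t_{1,3}$ has generators $x_i,y_i$ for $i=1,2,3$. For distinct $i,j,k$ the relations are
$$\sum x_i=\sum y_i=0,\qquad [x_i,x_j]=[y_i,y_j]=0,$$
$$[x_i,y_j]=[x_j,y_i]=:t_{ij},\qquad [x_k,t_{ij}]=[y_k,t_{ij}]=0.$$

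As in [FKRS], an element of $\mathfrak{grt}_{ell}$ is viewed as a derivation $D$ of $\mathrm{Lie}(x,y)$ with $D[x,y]=0$. It is identified with $\alpha=D(x)$, which has no linear term in $x$. One of the defining equations of $\mathfrak{grt}_{ell}$ expresses that $[x_1,x_3]=0$ is preserved. It reads
$$[x_1,\alpha(x_3,y_3)]-[x_3,\alpha(x_1,y_1)]=[x_1,[x_3,\psi]],\tag{5}$$
where $\psi$ is a Lie polynomial in the $t_{ij}$ with rational coefficients. We use nothing else about $\psi$, and no other defining equation.

**A representation of $\mathfrak t_{1,3}$ on $\mathcal P$.** The construction is modelled on the dynamical $r$-matrix realisations of [CEE]. Put
$$\mathsf t_{12}=\theta,\qquad \mathsf t_{13}=L_P,\qquad \mathsf t_{23}=L_Q,\qquad \mathsf t_{ji}=\mathsf t_{ij}.$$
Then $[\mathsf x_k,\mathsf t_{ij}]=0$ for distinct $i,j,k$, and
$$[\mathsf t_{12},\mathsf t_{13}]=[\mathsf t_{13},\mathsf t_{23}]=[\mathsf t_{23},\mathsf t_{12}]=L_{[P,Q]}=:Z .$$

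Decompose operators by their weights $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ under the $\mathrm{ad}\,\mathsf x_i$. Always $\lambda_1+\lambda_2+\lambda_3=0$. Every weight of $\mathsf t_{ij}$ has $\lambda_i=-\lambda_j\ne0$. Let $\mathsf s_{ij}=-\mathsf s_{ji}$ be obtained from $\mathsf t_{ij}$ by dividing each weight component by $\lambda_i$, and put
$$\mathsf y_j=\sum_{i\ne j}\mathsf s_{ij}.$$
Then $\sum\mathsf y_j=0$ and $[\mathsf x_i,\mathsf y_j]=\mathsf t_{ij}$ for $i\neq j$.

Consider the weight $\lambda$ part of a commutator of an $(ij)$-operator with an $(ik)$-operator. In it, the first factor has $\mathsf x_j$-weight $\lambda_j$ and the second has $\mathsf x_k$-weight $\lambda_k$. So only the weights of $Z$ can occur in the next two commutators, and for these weights
$$[\mathsf y_3,\mathsf t_{12}]_\lambda=\Big(\frac1{\lambda_3}-\frac1{\lambda_3}\Big)Z_\lambda=0,$$
$$[\mathsf y_1,\mathsf y_2]_\lambda=\Big(\frac1{\lambda_1\lambda_3}+\frac1{\lambda_2\lambda_3}+\frac1{\lambda_1\lambda_2}\Big)Z_\lambda=0 .$$
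The same computations hold with the indices permuted. So $x_i\mapsto\mathsf x_i$, $y_i\mapsto\mathsf y_i$ is a representation.

**Evaluating (5).** Let $f$ be the depth $r$ part of $\alpha$, and let $G=G_f^*$. Put $T_i=\sum_{j\ne i}\mathsf t_{ij}$, so that $T_1=\theta+L_P$ and $T_3=L_{P+Q}$.

Since $[\mathsf x_i,\mathsf y_i]=-T_i$, the eigenprojections of $\mathsf x_i$ satisfy $\pi_\mu\mathsf y_i\pi_{\mu'}=\pi_\mu T_i\pi_{\mu'}/(\mu'-\mu)$ for $\mu\neq\mu'$. Both operators have zero diagonal blocks. Hence
$$f(\mathsf x_i,\mathsf y_i)=\big((v_r-v_0)G\big)\{\mathsf x_i,T_i\}.$$

Apply (5) to $1\in\mathcal P$ and take the coefficient of $\gamma_m$. This path has length $r$, so only the part $f$ of $\alpha$ contributes. Its eigenvalues under $\mathsf x_1$ and $\mathsf x_3$ are $\lambda_1=v_m-v_r$ and $\lambda_3=v_r-v_0$, both non-zero. The coefficient of $\gamma_m$ is:

- $-\lambda_3\,G(-v_0,\dots,-v_r)$ in $f(\mathsf x_3,\mathsf y_3)(1)$, since there the path is built one arrow at a time;
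- $-\lambda_1K_mG$ in $f(\mathsf x_1,\mathsf y_1)(1)$, by Lemma 3;
- some $\kappa_m\in\mathbb Q$ in $\psi(1)$, since the $\mathsf t_{ij}$ have integer matrices.

Cancelling $\lambda_1\lambda_3$ gives
$$K_mG-G(-v_0,\dots,-v_r)=\kappa_m .$$
For $m=0$ this says that the odd part of $G$ is constant, so $G$ is even. Therefore
$$G-K_mG=-\kappa_m\qquad(0\le m<r).\tag{6}$$

**Conclusion.** Put
$$g=\sum_{\sigma\in S_r}G(v_{\sigma(0)},\dots,v_{\sigma(r-1)},v_r)\,z_{\sigma(0)}\cdots z_{\sigma(r-1)}.$$
Let $\ell$ be the multilinear Lie polynomial that agrees with $g$ on the words beginning with $z_0$. By (3) and (6), all coefficients of $g-\ell$ lie in $\mathbb Q$.

Average over $S_r$, acting simultaneously on the $v_i$ and the $z_i$. This action fixes $g$. So $g$ is a Lie polynomial plus a rational multiple of the sum of all multilinear words. In other words, $G+\kappa$ is alternal in its first $r$ variables for some $\kappa\in\mathbb Q$.

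Finally, $D[x,y]=0$ implies that $\alpha$ is push-invariant [FKRS], so $G$ satisfies (C). Hence $G+\kappa$ satisfies (C) and (V), and $f\in\mathfrak{ds}_{ell}$. ∎

## 7. Depth six

Let $f\in\mathfrak{lkrv}^6_n$ with $n$ even, and let $G=G_f$. Let $\omega$ be the antisymmetric polynomial of Lemma 1(c). We must show that $\omega=0$.

We first realise $\omega$ as a coefficient of a tensor $\tau$ that is invariant under a conjugation. We then deduce a differential equation for $\omega$ that has no non-zero antisymmetric solution.

We use one classical fact twice.

**(H)** Let $W$ be a finite real reflection group. Let $\varphi$ be a $W$-anti-invariant polynomial killed by all $W$-invariant constant coefficient differential operators without constant term. Then $\varphi$ is a multiple of the product of the linear forms defining the mirrors.

This holds because the harmonic polynomials form the regular representation of $W$.

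### Step 1. Doubling the letter $y$

Let $\mathfrak f=\mathrm{Lie}(x,p,q)$. A pair $E=(E_p,E_q)\in\mathfrak f^2$ defines the derivation $D_E$ with $x\mapsto0$, $p\mapsto[p,E_p]$, $q\mapsto[q,E_q]$. Such pairs form a Lie algebra under
$$[E,E']_z=D_EE'_z-D_{E'}E_z+[E_z,E'_z]\qquad(z=p,q).$$
The formula $\rho(E)=D_E+L_{E_q}$ defines a representation on $\mathbb Q\langle x,p,q\rangle$.

The divergence $\operatorname{div}E$ is the sum, in cyclic words, of the terms of $E_p$ ending in $p$ and the terms of $E_q$ ending in $q$. It is a 1-cocycle [AT]. Call $E$ *admissible* if
$$\operatorname{div}E=0\qquad\text{and}\qquad [p,E_p]+[q,E_q]\in[x,\mathfrak f].$$
Admissible pairs form a Lie subalgebra.

Each $H_k=((-\mathrm{ad}_x)^kq,\ \mathrm{ad}_x^kp)$ is admissible. So is $(f(x,p+q),f(x,p+q))$. Indeed, push-invariance means $[y,f]\in[x,\mathrm{Lie}(x,y)]$ [FKRS], and (C) and (D) say that the terms of $f$ ending in $y$ sum to zero in cyclic words.

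Write $f$ as a Lie polynomial in the $\mathrm{ad}_x^ky$, and let $\Theta$ be the same Lie polynomial in the $H_k$. Then
$$E=\big(f(x,p+q),\,f(x,p+q)\big)-\Theta$$
is admissible. A superscript $(k)$ will denote the part of degree $k$ in $q$. The derivations generated by the $D_{H_k}$ take values in the ideal $(q)$. So $\Theta_q^{(0)}=f(x,p)$, and $E_q^{(0)}=0$.

Choose $E_x$ with $[x,E_x]+[p,E_p]+[q,E_q]=0$. Then
$$F=xE_x+pE_p+qE_q=E_xx+E_pp+E_qq$$
is invariant under rotation of words. So $E_q^{(k-1)}=0$ implies $F^{(k)}=0$, and hence $E_p^{(k)}=0$. In particular $E_p^{(1)}=0$.

Put $U=\mathbb Q\langle x,p\rangle$, and write $E_q^{(1)}=\mathrm{ad}(g)q$ with $g\in U$. The part of $\operatorname{div}E$ of degree one in $q$ is the cyclic word $gq$, so $g=0$. (This first-order statement is akin to Kuno's emergent pentagon equation [Ku].) It follows that $E_p^{(2)}=0$. Hence
$$\text{the terms of }E_q^{(2)}\text{ ending in }q\text{ sum to zero in cyclic words.}\tag{7}$$

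We now compute one coefficient of $E_q^{(2)}$. Let $S(v_0,\dots,v_6)$ be the generating function of the coefficients of the words $x^{a_0}qx^{a_1}qx^{a_2}px^{a_3}\cdots px^{a_6}$ in $E_q$.

Let $\delta$ be the derivation with $p\mapsto[x,p]$ and $x,q\mapsto0$. Checking on generators gives $\rho(H_k)=\mathrm{ad}_\delta^k\,\rho(H_0)$. So $\Theta_q=f(\delta,\rho(H_0))(1)$.

Map $\mathbb Q\langle x,p,q\rangle$ to $\mathcal P$ by $p\mapsto P$, $q\mapsto Q$ and $x\mapsto\sum v_ie_i$, where the $e_i$ are the trivial paths. This map intertwines $\delta$ with $\mathsf x_1$, and $\rho(H_0)$ with $\theta+L_P$. Lemma 3 gives $S=G-K_2G$.

By (3), the operator $1-K_2$ kills $G-\omega$. The signed number of $(2,3)$-shuffles is 2, and reversing three letters is an odd permutation. So $K_2\omega=-2\omega$, and
$$S=3\omega.\tag{8}$$

### Step 2. Symmetries of $E_q^{(2)}$

The algebra $U$ is a cocommutative Hopf algebra. So a substitution by group words, such as $(a,b)\mapsto(ab,b^{-1})$, defines a linear map on tensor powers of $U$ through the coproduct, antipode and product. We use this group notation.

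By Lazard elimination, $E_q^{(2)}=\sum\mathrm{ad}(g)q\cdot\mathrm{ad}(h)q$ for an antisymmetric tensor $\sum g\otimes h$. Let $\tau\in U\otimes U$ be the image of this tensor under $(g,h)\mapsto(g,g^{-1}h)$. Let $\hat\tau\in U^{\otimes3}$ be the image of $\tau$ under $(a,b)\mapsto(a,b,(ab)^{-1})$. Then $E_q^{(2)}$ is obtained from $\hat\tau$ by replacing both tensor signs by $q$.

The tensor $\tau$ has three symmetries.

| Substitution | Effect on $\tau$ | Reason |
|---|---|---|
| $(a,b)\mapsto(b,(ab)^{-1})$ | $+1$ | rotation invariance of $F^{(3)}$, hence of $\hat\tau$ |
| $(a,b)\mapsto(b,a)$ | $-1$ | (7) |
| $(a,b)\mapsto(ab,b^{-1})$ | $-1$ | antisymmetry in $g,h$ |

The first substitution followed by the second is $(a,b)\mapsto((ab)^{-1},b)$. Its square is $(a,b)\mapsto(b^{-1}ab,b)$. Exchanging $a$ and $b$, we conclude that
$$\tau\text{ is invariant under }(a,b)\mapsto(a,a^{-1}ba).\tag{9}$$

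After abelianising, with additive coordinates $(s,t)$, the three substitutions generate the reflection group $W=S_3\times\{\pm1\}$ acting on the triple $(s,t,-s-t)$. The signs in the table are their determinants.

### Step 3. Reduction to commuting pairs

Let $\mathbb K=\mathbb Q(u_1,\dots,u_4)$. Let $\mathfrak n$ be the free Lie algebra over $\mathbb K$ on $Y_1,\dots,Y_4$, modulo all brackets with a repeated letter. Let $\mathfrak h=\mathbb Kx\ltimes\mathfrak n$ with $[x,Y_i]=-u_iY_i$, so that $Y_ix=(x+u_i)Y_i$. For $\sigma\in S_4$ put $Y_\sigma=Y_{\sigma(1)}\cdots Y_{\sigma(4)}$.

Substitute $p\mapsto\sum Y_i$ in $\tau$, and let $\tau^\circ\in U(\mathfrak h)^{\otimes2}$ be the part of degree one in each $Y_i$. It has the same symmetries as $\tau$.

We view $\tau^\circ$ as a distribution at the identity, that is, a continuous functional on formal functions of
$$(a,b)=(e^A,e^B),\qquad A=sx+A',\quad B=tx+B',\qquad A',B'\in\mathfrak n .$$
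Choose homogeneous linear coordinates on $\mathfrak n$. Each is labelled by a non-empty subset of $\{1,2,3,4\}$. Put $R=\mathbb K[[s,t]]$. Let $\mathcal O$ be the free $R$-module on those monomials in the coordinates of $A'$ and $B'$ whose labels partition $\{1,2,3,4\}$. Then $\tau^\circ$ is a continuous functional on $\mathcal O$. Let $\mathcal O_0\subset\mathcal O$ be spanned by the monomials not involving $B'$.

Let $V$ be the $R$-linear derivation with $V(A)=0$ and $V(B)=[A,B]$. By (9), $\tau^\circ\circ(e^{-V}-1)=0$. Since $V$ raises the order of vanishing, this gives $\tau^\circ\circ V=0$.

Explicitly,
$$V(B')=s[x,B']+[A',B']+t[A',x].$$
Let $\varphi$ be a monomial whose $B'$-labels have union $I\ne\emptyset$. Then $V\varphi$ equals $-s\big(\sum_{i\in I}u_i\big)\varphi$ plus terms with strictly smaller $I$. By induction on $|I|$,
$$s^4\mathcal O\subset V\mathcal O+\mathcal O_0.\tag{10}$$

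Substituting $A=s\,\mathrm{Ad}_gx$ and $B=t\,\mathrm{Ad}_gx$, with $g\in\exp\mathfrak n$, defines an $R$-linear map
$$\pi:\mathcal O\to R\otimes\mathcal N .$$
Here $\mathcal N$ is the space of polynomial functions of $g$ of multidegree $(1,1,1,1)$. It is dual to the span of the $Y_\sigma$.

We have $\pi V=0$, because $[A,B]=0$ after the substitution. Also $\pi$ is injective on $\mathcal O_0$, because $g\mapsto\mathrm{Ad}_gx-x$ is a triangular polynomial isomorphism $\exp\mathfrak n\to\mathfrak n$. So (10) gives $s^4\ker\pi\subset V\mathcal O$, and $\tau^\circ$ vanishes on $s^4\ker\pi$.

The map $\pi$ intertwines the three substitutions with the action of $W$ on $R$. Hence $\tau^\circ$ also vanishes on $t^4\ker\pi$ and on $(s+t)^4\ker\pi$. Put
$$\chi=s^4+t^4+(s+t)^4,$$
which is $W$-invariant. Then $\varphi\mapsto\tau^\circ(\chi\varphi)$ descends to a $W$-anti-invariant functional on $\pi\mathcal O$. By the Artin–Rees lemma it extends to a continuous functional on $R\otimes\mathcal N$. By averaging over $W$ we may take the extension anti-invariant. This means that
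$$\chi\,\tau^\circ=\sum_{\sigma\in S_4}\mathrm{ad}(Y_\sigma)\,\phi_\sigma\tag{11}$$
for some $W$-anti-invariant $\phi_\sigma\in\mathbb K[x]\otimes\mathbb K[x]$. The adjoint action here is the diagonal one.

### Step 4. A differential equation for $\omega$

Let $\mathcal D$ be the space of even, antisymmetric, translation invariant polynomials in three variables over $\mathbb K$.

**Lemma 4.** Let $c_0,\dots,c_4\in\mathbb K$ be distinct, and let $\lambda_0,\dots,\lambda_4\in\mathcal D$. If $\sum_j\lambda_j(v_0,v_1,w+c_j)=0$, then all $\lambda_j$ vanish.

*Proof.* The space $\mathcal D$ consists of the anti-invariant polynomials of $S_3\times\{\pm1\}$ acting on triples modulo translation. Invariant constant coefficient operators preserve the set of solutions $(\lambda_j)$. So by (H), a non-zero solution of least degree consists of multiples of
$$(v_0-v_1)(v_0-w)(v_1-w)(2w-v_0-v_1)(2v_0-v_1-w)(2v_1-v_0-w).$$
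This polynomial has degree 5 in $w$. Five distinct translates of it in $w$ are therefore linearly independent, a contradiction. ∎

Multiplication of distributions by $s$ or $t$ is the derivation $\partial/\partial x$ on the first or second tensor factor. Accordingly put
$$\square=\partial_{v_0}^4+\partial_{v_1}^4+(\partial_{v_0}+\partial_{v_1})^4 .$$

Apply $(a,b)\mapsto(a,b,(ab)^{-1})$ to (11). This turns $\phi_\sigma$ into $\hat\phi_\sigma(v_0,v_1,w)=\phi_\sigma(v_0-w,v_1-w)$, which lies in $\mathcal D$. In the first two tensor factors put $Y_i=0$, and put $x=v_0$ and $x=v_1$ respectively. The right side becomes $\sum_\sigma\mathrm{ad}(Y_\sigma)\hat\phi_\sigma(v_0,v_1,x)$.

To expand it, introduce a new letter $Z$ and the $\mathcal D$-valued Lie polynomial
$$\Lambda=\sum_\sigma\hat\phi_\sigma\otimes\mathrm{ad}(Y_\sigma)Z .$$
Let $\lambda_{\sigma,j}\in\mathcal D$ be its coefficient at the word $Y_\sigma$ with $Z$ inserted after the first $j$ letters. Compare the coefficients of $Y_\sigma$ in the third tensor factor, and use (8). With $w_j=w_0+u_{\sigma(1)}+\dots+u_{\sigma(j)}$, we get
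$$3\,(\square\omega)(v_0,v_1,w_0,\dots,w_4)=\sum_{j=0}^4\lambda_{\sigma,j}(v_0,v_1,w_j).\tag{12}$$

By Lemma 4 such a decomposition is unique. So $\lambda_{\sigma,j}=\ell_j(w_0,\dots,w_4)$, where $\ell_j$ is a vector-valued rational function that does not depend on $\sigma$. The left side of (12) is antisymmetric in the $w_i$. By uniqueness again, $\ell_j$ is antisymmetric in the four variables other than $w_j$.

Since $\Lambda$ is a Lie polynomial, its coefficients sum to zero over $Y_4\,ш\,ZY_1Y_2Y_3$. Write $(w,z,a,b)$ for the partial sums $w$, $w+u_1$, $w+u_1+u_2$, $w+u_1+u_2+u_3$. Let a prime denote translation by $u_4$. The relation reads
$$\ell_1(w,w',z',a',b')+\ell_0(w,w',z',a',b')+\ell_0(w,z,z',a',b')+\ell_0(w,z,a,a',b')+\ell_0(w,z,a,b,b')=0 .$$

Add the same identity with $a$ and $b$ exchanged. The first three terms cancel. What remains is (4) for each coordinate of $\ell_0(w,\cdot,\cdot,\cdot,\cdot)$. Lemma 2 gives $\ell_0=0$.

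Exchanging $w_0$ and $w_j$ in (12) and using uniqueness gives $\ell_j=0$ for all $j$. Thus
$$\square\,\omega=0 .$$

### Step 5. Conclusion

Symmetric constant coefficient operators commute with $\square$ and preserve antisymmetry. Suppose $\omega\neq0$, and choose a non-zero antisymmetric polynomial of least degree in $\ker\square$. By (H) for $S_7$, it is a multiple of the Vandermonde determinant in $v_0,\dots,v_6$.

The top-degree part of that determinant in $(v_0,v_1)$ is $v_0^6v_1^5-v_0^5v_1^6$, times a non-zero polynomial in the other variables. But the coefficient of $v_0^6v_1$ in $\square(v_0^6v_1^5-v_0^5v_1^6)$ is $240\neq0$. This is a contradiction.

So $\omega=0$, the function $G$ satisfies (V), and $f\in\mathfrak{ls}$. This completes the proof of Theorem A. ∎
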